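# Translating graphs in an arbitrary direction: structure, examples and sharp Bernstein theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic structure of every complete translator in $\mathbb R^3$ that is a graph in a direction not parallel to its velocity. No hypothesis is made on entropy, growth, width or mean curvature. It follows that an entire such graph is a plane if it has finite entropy, or sublinear height growth on one side, or subexponential gradient growth. We construct examples showing that these conditions are sharp, and simply connected translators of every integer entropy $\geq3$.

## 1. Introduction

Use coordinates $(x,y,z)\in\mathbb R\times\mathbb R^{n-1}\times\mathbb R$. A *translator* is a hypersurface $\Sigma$ with $H=\langle\nu,e_z\rangle$. We study complete connected translators that are smooth graphs in a direction $v$ not parallel to $e_z$. After a rotation about the $z$-axis and rescaling $v$,
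$$v=e_x+me_z,\qquad m\ge0 .$$
Put $s=z-mx$. Then
$$\Sigma=\{x=u(y,s):(y,s)\in\Omega\},\qquad J:=\langle\nu,v\rangle>0 .$$
The graph is *entire* if $\Omega=\mathbb R^n$. If the velocity is perpendicular to $v$, then $s=z$ and $u$ is the usual graph function. The entropy of $\Sigma$ is denoted by $\lambda(\Sigma)$.

### Previous results

Ma, Ooi and Pyo [MOP] proved that $\Sigma$ is flat in each of the following cases:

- $n=2$ and $\lambda(\Sigma)<2$;
- $n=2$, $\Sigma$ is entire and $H\ge0$;
- $\Sigma$ is entire, $m=0$ and $|u|\le C(1+|s|^{1/2})$;
- $\Sigma$ is entire and $|Du|=o(|(y,s)|^{1/4})$.

Kunikawa [Ku], extending Bao–Shi [BS], proved flatness when $1/J=o(|X|^{1/2})$, where $X$ is the position vector.

Complete translators in $\mathbb R^3$ with $H\ge0$ are vertical planes, possibly tilted grim reapers, $\Delta$-wings or the bowl [SX, HIMW]. For translators *assumed to lie in a slab*, Gama, Martín and Møller developed a structure theory [GMM1, GMM2]. In particular, an embedded, simply connected translator in a slab with $\lambda<3$ is mean convex (Chini [Ch]; see [GMM3, Theorem III] for finite genus).

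The pitchforks and Scherkenoids of Hoffman–Martín–White [HMW] are translators asymptotic to three, respectively infinitely many, equally spaced planes. For curve shortening flow, the analogues of our surfaces are the trombones of Angenent–You [AY], characterized under a finite entropy assumption in [CSSZ].

### New results

For $n=2$ and $M\ge1$ let $V_M=\{z>M(|x|+1)\}$, viewed in the $(x,z)$-plane or in $\mathbb R^3$. A *sheet at level $c$* is a subset of $\Sigma$ of the form $\{y=f(x,z):(x,z)\in V_M\}$ with
$$|f-c|+|Df|\le Ce^{-kz}\quad\text{for some }C,k>0 .$$
Let $\mathcal Y(\Sigma)$ be the set of levels of sheets. The function $u$ extends continuously to $\mathbb R^2$ with values $\pm\infty$ off $\Omega$ (Lemma 1).

**Theorem A (structure).** *Let $n=2$. Either $\Sigma$ is a vertical plane, a possibly tilted grim reaper or a $\Delta$-wing, or $H$ changes sign. In the latter case $\mathcal Y=\mathcal Y(\Sigma)$ has the following properties.*

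1. *Distinct points of $\mathcal Y$ are at distance at least $\pi$.*
2. *If $I$ is a bounded interval with endpoints outside $\mathcal Y$ and $M$ is large, then $\Sigma\cap V_M\cap\{y\in I\}$ consists of exactly one sheet at each level in $\mathcal Y\cap I$.*
3. *On successive gaps of $\mathcal Y$ we have alternately $\liminf_{s\to+\infty}u(y,s)/s>0$ and $\limsup_{s\to+\infty}u(y,s)/s<0$.*
4. *The range of $y$ on $\Sigma$ is exactly $(\inf\mathcal Y,\sup\mathcal Y)$.*
5. *$\lambda(\Sigma)=\#\mathcal Y\in\{3,4,\dots,\infty\}$.*

Thus finite entropy *forces* $\Sigma$ into a slab, and $\lambda<3$ leaves only planes, grim reapers and $\Delta$-wings.

**Theorem B (Bernstein theorem).** *Let $n=2$ and let $\Sigma$ be entire. Each of the following implies that $\Sigma$ is a plane:*

- *(a) $\lambda(\Sigma)<\infty$;*
- *(b) $H$ does not change sign over some quadrant $\{y>R,\ s>R\}$;*
- *(c) $\limsup_{s\to+\infty}u(y,s)/s\ge0$ for each fixed $y$;*
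- *(d) $\liminf_{s\to+\infty}|u(y,s)|/s=0$ for two distinct values of $y$ less than $\pi$ apart;*
- *(e) $\log(1+|Du|)=o(|(y,s)|)$.*

**Theorem C (existence and sharpness).** *Let $\mathcal Y\subset\mathbb R$ have at least three points, any two more than $\pi$ apart. There is a complete translating graph $x=u(y,z)$ over $(\inf\mathcal Y,\sup\mathcal Y)\times\mathbb R$ with $\mathcal Y(\Sigma)=\mathcal Y$. Moreover, for every $\varepsilon>0$ there is a non-planar entire translating graph with*
$$|u|+\log(1+|Du|)\le C_\varepsilon+\varepsilon|z| .$$

In every dimension, we also make the height condition of [MOP] one-sided, allow linear growth in $y$, and remove the restriction $m=0$.

**Theorem D.** *For any $n$ and $m$, if $\Sigma$ is entire and $u\ge-C_0(1+|y|+|s|^{1/2})$, then $\Sigma$ is a hyperplane.*

We do not address uniqueness in Theorem C, existence when a gap equals $\pi$, or optimality of the exponent $1/2$ when $n\ge3$.

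## 2. The drift Laplacian and Theorem D

Write $D$ for ambient derivatives, $\nabla$ for the gradient on $\Sigma$, and $\mathcal L=\Delta_\Sigma+\langle e_z,\nabla\,\cdot\,\rangle$. For an ambient function $f$,
$$\mathcal Lf=\Delta f-D^2f(\nu,\nu)+f_z. \tag{1}$$
Thus $\mathcal Lx=\mathcal Ly=0$ and $\mathcal Lz=1$. Every component of $\nu$, including $J$, is annihilated by $\mathcal L+|A|^2$. If such a component does not change sign, it vanishes either nowhere or everywhere.

**Proof of Theorem D.** We use Korevaar's cutoff method [Ko]. For $R\ge1$ let
$$\varphi=1-\frac xR-\frac{|y|^2}{R^2}-\frac{s^2}{R^4}.$$
On $\Sigma\cap\{\varphi\ge0\}$ the hypothesis gives $|x|+|y|\le CR$ and $|s|\le CR^2$, with $C$ independent of $R$. So this set is compact, and on it
$$\varphi\le C,\qquad |D\varphi|\le C/R,\qquad \mathcal L\varphi\ge-C/R^2 .$$
Since $\langle D\varphi,v\rangle=-1/R$, we also have $|v||\nabla\varphi|\ge(1-CJ)/R$.

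Let $\eta=e^{K\varphi}-1$. At a positive maximum of $\eta/J$ we have $\mathcal L\eta\le(\eta/J)\mathcal LJ\le0$, so $K|\nabla\varphi|^2\le C/R^2$. For a large $K$ independent of $R$, this forces $J\ge1/(2C)$ at that point. Hence $\eta/J$ is bounded above independently of $R$.

Letting $R\to\infty$ gives $\inf J>0$. A complete translator whose Gauss image lies in a compact subset of an open hemisphere is a hyperplane [BS]. ∎

From now on $n=2$. By (1), $\mathcal Le^{\langle p,X\rangle}\le(|p|^2+p_z)e^{\langle p,X\rangle}$. So for $k=1/(2+2M^2)$, the function $B_M=2e^{k(M-z)}\cosh(kMx)$ satisfies
$$\mathcal LB_M\le-\tfrac k2B_M,\qquad B_M\ge1\ \text{ outside }V_M. \tag{2}$$

## 3. Basic tools

The first lemma follows Shahriyari's treatment of vertical graphs [Sh]. The translators invariant under $v$ are the cylinders over the lines $y=\text{const}$ and over the *reaper curves*
$$s=s_0-(1+m^2)\log\cos\frac{y-y_0}{\sqrt{1+m^2}} .$$
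These curves have width at least $\pi$.

**Lemma 1.** *The components of $\mathbb R^2\setminus\Omega$ form a locally finite family, and each is bounded by one such line or reaper curve. The function $u$ extends continuously to $\mathbb R^2\to[-\infty,\infty]$ and is infinite off $\Omega$. Hence $\Sigma$ is properly embedded and simply connected.*

*Moreover, $|A|$ and the area in unit balls are universally bounded. Any sequence of translates of such graphs subconverges smoothly, with multiplicity one, to a properly embedded translator, possibly empty or disconnected.*

*Proof.* Translators are minimal for the metric $e^z\delta_{ij}$, and $J>0$ implies stability. Translations multiply this metric by constants, so Schoen's estimate [Sc] bounds $|A|$.

Let $p_i\in\Omega$ tend to $p\in\partial\Omega$. A pointed limit of $\Sigma-u(p_i)v$, based over $p_i$, is complete and has $J\ge0$. At the base point $J=0$, since otherwise $p\in\Omega$. So the limit is the cylinder over a line or reaper curve $\Gamma\ni p$. Each point of $\Gamma$ is a limit of points of $\Omega$ where $J\to0$, so $\Gamma\subset\partial\Omega$.

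The connected set $\Omega$ lies on one side of $\Gamma$. Distinct curves $\Gamma$ therefore cannot cross, and by ODE uniqueness they cannot touch. Their far sides are disjoint and contain discs of a fixed radius tangent at each boundary point. This gives local finiteness.

As one approaches $\Gamma$, the normal $\nu$ tends to a normal of the cylinder. So $u$ is monotone along short parallel segments transverse to $\Gamma$. By completeness it tends to $\pm\infty$, locally uniformly.

Extend $\nu$ invariantly along $v$. Over each complementary region, extend it by the normals of the vertical translates of the boundary cylinder, and by $\pm e_y$ where no translate passes. This gives a continuous unit field on $\mathbb R^3$ with $\operatorname{div}(e^z\nu)=0$. Thus $\{x<u\}$ minimizes weighted perimeter. The remaining assertions are the standard area bound and compactness for minimizing boundaries. ∎

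A *limit at $q_i\in\Sigma$* means the component through $0$ of a subsequential limit of $\Sigma-q_i$. We will use the following observation:

$$\text{If a limit lies in a slab } |y|\le L, \text{ then } x \text{ takes all real values on it.} \tag{3}$$

Indeed, otherwise a further limit would attain an extremum of $x$. It would then be a plane $x=\text{const}$, which is not in the slab.

A *ray* is a proper simple path defined on $[0,\infty)$. If $Z$ is a closed, connected, noncompact subset of a surface, then every neighborhood of $Z$ contains a ray from any given point of $Z$. To see this, cover $Z$ by a locally finite family of small discs and apply König's lemma.

**Lemma 2.** *Let $\Psi$ be continuous and without local maxima on an open subset of $\Sigma$. If $\{\Psi\ge\Psi(q)-1\}$ is closed in $\Sigma$, then it contains a ray from $q$.*

*Proof.* The component of $\{\Psi>\Psi(q)-\frac12\}$ through $q$ has noncompact closure, since otherwise $\Psi$ has a local maximum. Apply the preceding remark. ∎

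**Through Section 6 we assume that $H$ changes sign.** By analyticity, no open piece of $\Sigma$ then lies in a grim reaper or a $\Delta$-wing. The next lemma is Radó's argument, used for translators in [HIMW, HMW].

**Lemma 3.** *Let $z=f(x,y)$, $y\in I$, be a tilted grim reaper or a $\Delta$-wing tangent to $\Sigma$ at $q$, and put $F=z-f$. Near $q$, the set $\Sigma\cap\{F\neq0\}$ consists of at least four sectors of alternating sign. Distinct positive sectors lie in distinct components of $\Sigma\cap\{F>0\}$.*

*Proof.* The first claim is the usual local structure of a tangency of minimal surfaces. If the second failed, a Jordan curve in $\{F>0\}\cup\{q\}$ would bound a disc in $\Sigma$ containing a negative sector. This disc lies in $\{y\in I\}$ because $\mathcal Ly=0$. So $F$ has a negative interior minimum on it. The level sets of $F$ are translators, so this contradicts the strong maximum principle. ∎

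## 4. Paths of linear growth

A *positive track* is a ray in the $(y,s)$-plane on which $y$ is bounded, $s\to+\infty$, and $u\ge\varepsilon s>0$ for some $\varepsilon>0$. A *negative track* is defined likewise with $-u$. Infinite values of $u$ are allowed.

**Lemma 4.** *Suppose $0<|u_s(q)|<1/(20(m+1))$ at some $q\in\Omega$. Then there is a track with the sign of $u_s(q)$. If $u_su_y>0$ at $q$, the track can be taken in*
$$\{y\ge y(q)-4/(u_su_y)(q)\}.$$

*Proof.* Let $\pm$ be the sign of $u_s(q)$. Normalize the tangent vector $(u_s,0,1+mu_s)$ at $q$ to the unit vector $\omega=(\pm\sigma,0,\tau)$. Then $\tau>0$ and
$$|u_s|/2\le\sigma<1/(10(m+1)).$$
Put
$$\xi=\pm\tau x-\sigma z-\xi_0,\qquad \rho=e^{\sigma\xi},\qquad \Theta=\cos\sigma(y-y_0),\qquad h=\rho-\Theta,$$
and work in the slab $y\in I=(y_-,y_+)$, where $y_\pm=y_0\pm\pi/(2\sigma)$. The set $\{h=0\}$ is a tilted grim reaper ruled by $\omega$, and $h<0$ above it. Choose $\xi_0,y_0$ so that it is tangent to $\Sigma$ at $q$.

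Tangency gives $\cot\sigma(y(q)-y_-)=\sigma u_y/u_s$. If $u_su_y>0$, it follows that
$$y(q)-y_-\le \frac{u_s}{\sigma^2u_y}\le\frac4{u_su_y}.$$
So it suffices to find a track in $I\times\mathbb R$.

Let $\nu_\xi,\nu_y,\nu_\omega$ be the components of $\nu$ in the orthonormal frame $D\xi,e_y,\omega$. By (1),
$$\mathcal Lh=-\sigma^2\nu_\xi^2\,h+\sigma^2\nu_\omega^2\,\Theta. \tag{4}$$

*Step 1: each component of $\Sigma\cap\{h<0\}$ contains a ray with $s\to+\infty$.* Let $N=m+1$ and $\mu=1/(10N^2)$, and put
$$\varphi=\mu z-N\sqrt{1+\mu^2x^2},\qquad \Psi=\log(-h)+\varphi .$$
At a critical point of $\Psi$ we have $|\nabla h|=|h||\nabla\varphi|$. We bound the last term of (4) there.

If $|h|\ge\frac14$, then $\sigma^2\nu_\omega^2/|h|\le4\sigma^2$. If $|h|<\frac14$, then
$$|Dh|^2=\sigma^2(1+\rho^2-\Theta^2)\ge\sigma^2/2 .$$
Since $Dh\perp\omega$, we have $|\nabla h|^2\ge\nu_\omega^2|Dh|^2$, so in this case $\sigma^2\nu_\omega^2/|h|\le|\nabla\varphi|^2$. In both cases,
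$$\mathcal L\Psi\ge\mathcal L\varphi-2|\nabla\varphi|^2-5\sigma^2\ge\mu-5N^2\mu^2-5\sigma^2>0 .$$
Lemma 2 gives a ray on which $\Psi$, and hence $\varphi$, is bounded below. On it $s\ge|x|-C$, so $s\to+\infty$.

*Step 2: trapping.* By Lemma 3, two such rays can be joined at $q$ to form a proper simple curve in $\{h<0\}\cup\{q\}$, with a sector of $\{h>0\}$ on each side. Its projection $\Gamma\subset\Omega$ is proper in $\mathbb R^2$ and lies in a half-strip $I\times(s_0,\infty)$. One side $U$ of $\Gamma$ therefore lies in that half-strip. Let $Q$ be a component of $\Sigma\cap\{h>0\}$ lying over $U$.

*Step 3: growth on $Q$.* Now take
$$\Psi=\log h+\tfrac{19}{20}\sigma^2z+\tfrac1{10}\sigma^2(y-y_0)^2 .$$
At a critical point, $|\nabla\log h|^2\le\sigma^4+\pi^2\sigma^2/100$. Using (4) and $\nu_\xi^2\le|\nabla y|^2\le1$, we get
$$\mathcal L\Psi\ge\sigma^2\left(\tfrac{19}{20}-\tfrac45-\tfrac1{10}-\sigma^2\right)>0 .$$
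Lemma 2 gives a ray in $Q$ on which $\Psi$ is bounded below. Since $\log h\le\sigma\xi$, on this ray $\pm\tau x\ge\sigma z/20-C$. Hence $\pm x\ge\varepsilon s-C$ for some $\varepsilon>0$.

If $s\to\infty$, a tail of the ray projects to the required track. Otherwise the projection accumulates at some $p\in\overline U$ with $u(p)=\pm\infty$. The component of $\mathbb R^2\setminus\Omega$ through $p$ misses $\Gamma$, so it lies in $U$. It must be the convex side of a reaper curve, and the upward half-line from $p$ contains the required track. ∎

## 5. Sheets

**Lemma 5.** *Let $P$ be a union of components of $\Sigma\cap V_M$, and suppose that $y$ is bounded on $P$. For large $M'$, the set $P\cap V_{M'}$ is a finite, possibly empty, union of sheets.*

*Proof. Step 1: rising rays.* Call a ray in $P$ *rising* if $x$ is bounded and $z\to+\infty$ along it. Let $q\in P\cap V_{5M}$. The level sets of $z+\log\cos(x-x(q))$ are grim reapers, so this function has no local maximum on $\Sigma$. By Lemma 2,

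$$\text{there is a rising ray from } q \text{ in } P\cap\{|x-x(q)|<\pi/2,\ z\ge z(q)-1\}. \tag{5}$$

Let $N(M')$ be the number of components of $P\cap V_{M'}$ that contain a rising ray. This number is nondecreasing in $M'$.

It is also bounded. Take a limit along a rising ray and apply (3). This shows that the component of the ray contains arbitrarily high points with $x=0$. By (5), applied with $M'$, the component meets $\{|x|<2,\ z=t\}$ for every large $t$. The curvature and area bounds now bound $N(M')$ in terms of $\operatorname{osc}_Py$.

Enlarge $M$ so that $N$ is constant on $[M,\infty)$. Then:

($\ast$) Two rising rays in the same component of $P$ have tails in the same component of $P\cap V_{M'}$, for every $M'\ge M$.

*Step 2: $\nu_y\ne0$ on $P\cap V_{M'}$ for large $M'$.* Suppose instead that $\nu_y(q_i)=0$, with $q_i\in P\cap V_{M_i}$ and $M_i\to\infty$. A limit at $q_i$ has bounded $y$, so $\nu_y\not\equiv0$ on it. The zero set of $\nu_y$ on the limit therefore contains an arc on which $\nabla\nu_y\ne0$.

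Points with $\nu_y=\nu_z=0$ are critical points of the nonconstant $\mathcal L$-harmonic function $x$, so they are isolated. After moving the $q_i$ a bounded distance, we may thus assume
$$\nu_y(q_i)=0,\qquad|\nu_z(q_i)|\ge c>0 .$$

We use the following facts [HIMW, Sections 2 and 4; SX]. For each $w>\pi$, the $\Delta$-wing of width $w$ is the graph of a strictly convex function $f$ on $\mathbb R\times(-w/2,w/2)$, even in each variable. As $t\to\pm\infty$, the functions $f(x+t,y)-f(t,0)$ converge smoothly to tilted grim reapers of width $w$ and slope $\pm\sqrt{w^2/\pi^2-1}$.

Choose $w>2\operatorname{osc}_Py$ so large that this slope exceeds $\max(1/c,5M)$. Some translate of the wing is tangent to $\Sigma$ at $q_i$. Its vertex lies in the plane $y=y(q_i)$, at bounded distance from $q_i$. For large $i$, the closed region above this translate lies in $V_{5M}$.

Fix such an $i$, write the translate as $z=f(x,y)$, and put $F=z-f$. The function $f$ is defined and Lipschitz on $\mathbb R\times[\inf_Py,\sup_Py]$. Hence
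$$F>0\quad\text{on }P\cap V_{M'}\text{ for large }M'. \tag{6}$$

Lemma 3 gives distinct components $K_1,K_2$ of $\Sigma\cap\{F>0\}$ adjacent to $q_i$. They lie in the same component of $P$.

We claim that $F$ is unbounded on each $K_j$. Otherwise take a maximizing sequence. If $x$ stays bounded along it, then $F$ attains a maximum, which is impossible. If $|x|\to\infty$, a limit along it touches a tilted grim reaper of width $w$ locally from one side, and so equals it. This is impossible because $w>\operatorname{osc}_Py$.

Apply (5) at a point of $K_j$ where $F$ is large. Since $f$ is Lipschitz, the resulting rising ray stays in $K_j$. Now ($\ast$) and (6) give $K_1=K_2$, a contradiction.

*Step 3: decay.* By Step 2, $P\cap V_{M'}$ projects to the planar region $V_{M'}$ by a proper local diffeomorphism. So it is a finite union of graphs $y=f(x,z)$.

Put $M''=M'+1$ and consider one of these graphs over $\overline{V_{M''}}$. On a limit at any divergent sequence, $y$ is bounded and $\nu_y$ does not change sign. Hence $\nu_y\ne0$, and the limit is a bounded entire graph over the $(x,z)$-plane. By Theorem D it is a plane $y=\text{const}$. Thus $|A|,\nu_x,\nu_z\to0$ at infinity on our graph.

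By (2), $(\mathcal L+|A|^2)B_{M''}\le0$ where $z\ge z_0$, for some $z_0$. For large $C$, the maximum principle applied to $(\pm\nu_x-CB_{M''})/|\nu_y|$ gives $|\nu_x|\le CB_{M''}$. The same holds for $\nu_z$. So $|Df|$ decays exponentially in $z$ on $V_{2M''}$. Integration shows that $f$ converges exponentially to a constant. ∎

Sheets are isolated. Given a sheet at level $c$, there are $\delta>0$ and $M$ such that
$$\Sigma\cap V_M\cap\{|y-c|\le2\delta\}\ \text{ consists of that sheet alone, and lies in }\{|y-c|<\delta\}. \tag{7}$$
Otherwise suitable translates of $\Sigma$ would converge with multiplicity greater than one. We may decrease $\delta$ at will by increasing $M$.

**Lemma 6.** *If $\{y\ge c\}$ contains tracks of both signs, then there is a sheet at a level $\ge c$.*

*Proof.* Join tails of the two tracks to form a proper simple curve $\Gamma\subset\{y\ge c\}$. One side $U$ of $\Gamma$ lies in a half-strip $[c,c']\times[s_0,\infty)$.

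On $V_M$ we have $s>(M-m)|x|+M$. So for large $M$ no point of $\Sigma\cap V_M$ lies over $\Gamma$. The part $P$ of $\Sigma\cap V_M$ over $U$ is therefore a union of components.

Outside any compact set, some path in $\overline U$ joins the two tracks, and $u$ vanishes somewhere on it. Thus $P$ meets every $V_{M'}$, and Lemma 5 applies. ∎

## 6. The next sheet

**Lemma 7.** *If $c\in\mathcal Y$ and $\sup_\Sigma y>c$, then $\mathcal Y$ contains a level greater than $c$.*

*Proof.* Suppose not. Choose $\delta,M$ as in (7) with $\sup_\Sigma y>c+2\delta$, and translate so that $c+2\delta=0$. Then $\Sigma\cap V_M$ misses $\{y=0\}$, so a half-line $\{y=0,\ s\ge s_0\}$ is a track.

We treat the case where this track is positive. In the other case, replace $u$ and $x$ by $-u$ and $-x$ in the test functions below. We may assume $M\ge\max(s_0,2m+1)$.

By Lemma 6, there is no negative track in $\{y\ge-\delta\}$. Consequently $u>-\infty$ on $\{y\ge0\}$. Indeed, by Lemma 1, a component of $\mathbb R^2\setminus\Omega$ that meets this half-plane contains an upward half-line in it.

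*Step 1: a square-root bound.* Fix $Y>0$ and let $b(y)=16Y^2/(\delta(2Y-y))$, so that $b'\ge4/\delta$ on $[0,2Y)$. For small $\varepsilon>0$ consider
$$\phi=u+\varepsilon s+b(y)/\varepsilon\qquad\text{on }[0,2Y)\times[s_0,\infty).$$
It is positive on $\{y=0\}$ and on $\{s=s_0\}$. It tends to $+\infty$ as $y\to2Y$, locally uniformly in $s$.

An unbounded component of $\{\phi<0\}$ would give a ray in $\{\phi<1\}$, and hence a negative track. A bounded component would contain a minimum point of $\phi$. There $u_s=-\varepsilon$ and $u_su_y=b'\ge4/\delta$, so Lemma 4 would give a negative track in $\{y\ge-\delta\}$.

Both are excluded, so $\phi\ge0$ for all small $\varepsilon$. Taking $\varepsilon=s^{-1/2}$ for large $s$, we obtain
$$x\ge-C_Y\sqrt z\qquad\text{on }G=\Sigma\cap V_M\cap\{0<y<Y\}. \tag{8}$$

*Step 2: $(1-y/Y)^2\le B_M$ on $G$.* Let $\psi(t)=t-e^{-Nt}$ with $N=C_Y+1$. For some $\gamma>0$,
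$$\psi''-t\psi'=-t-N(N+t)e^{-Nt}\le-4\gamma(1+|t|)\qquad(t\ge-C_Y).$$
Put $t=x/\sqrt z$ and $\Psi=\gamma\log z+\psi(t)+C$. By (8), $\Psi$ is proper on $\overline G$, and it is nonnegative for large $C$. By (1),
$$z\,\mathcal L\Psi=\gamma+\psi''|\nabla x|^2-\tfrac12t\psi'+O\big(z^{-1/2}(1+|t|)\big).$$
Thus $\mathcal L\Psi$ is bounded above on $G$. It is negative wherever $z$ is large and $|\nabla x|^2\ge\frac12$.

The function $W=(1-y/Y)^2-B_M$ is at most $1$ on $G$. It is nonpositive on $\partial G\subset\partial V_M\cup\{y=Y\}$. If $W$ is positive somewhere, then $W-\eta\Psi$ has an interior maximum for every small $\eta>0$. At that point, by (2),
$$2Y^{-2}|\nabla y|^2+\tfrac k2B_M\le\mathcal LW\le\eta\,\mathcal L\Psi\le C\eta .$$
As $\eta\to0$, this forces $z\to\infty$ and $|\nabla x|^2\ge1-|\nabla y|^2\to1$. Then $\mathcal L\Psi<0$, which contradicts the displayed inequality.

*Step 3.* The function $B_M$ does not depend on $Y$. Letting $Y\to\infty$ gives $B_M\ge1$ on the nonempty set $\Sigma^+=\Sigma\cap\{y>0\}$. Hence $z\le M|x|+C$ on $\Sigma^+$.

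For small $\kappa>0$, the function
$$B'=e^{-\kappa z}\cosh(2\kappa Mx)\cosh(\kappa y)$$
satisfies $\mathcal LB'<0$, and it grows exponentially in $|X|$ on $\Sigma^+$. So $y/B'$ attains a positive interior maximum on $\Sigma^+$. This contradicts $\mathcal Ly=0$. ∎

## 7. Proofs of Theorems A and B

**Proof of Theorem A.** If $H$ does not change sign, apply the classification of [SX, HIMW]. The bowl is excluded, because a non-vertical line through its interior meets it twice.

Suppose $H$ changes sign. We have
$$\nu=J\,(1+mu_s,-u_y,-u_s), \tag{9}$$
so $u_s$ takes arbitrarily small values of both signs. Lemmas 4 and 6 give $\mathcal Y\ne\emptyset$.

Let $c<c'$ be two levels. By (7), for small $\delta$ and large $M$, the set $\Sigma\cap V_M\cap\{c-\delta<y<c'+\delta\}$ is a union of components of $\Sigma\cap V_M$. By Lemma 5 and (7), after increasing $M$ it consists of finitely many sheets with distinct levels.

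If $y_0$ lies in a gap of $\mathcal Y$, then $V_M\cap\{y=y_0\}$ lies on one side of $\Sigma$ for large $M$. The side changes each time a sheet is crossed. This proves property 3.

*Property 1.* Suppose two consecutive levels are less than $\pi$ apart, and center them at $y=0$. Let $U$ be the closed region in $\{s\ge s_0\}$ between the projections of the curves $\{x=0\}$ on the two sheets. For large $s_0$, it lies in $\{|y|\le w/2\}$ for some $w<\pi$.

Only finitely many components of $\mathbb R^2\setminus\Omega$ meet this strip, because disjoint convex reaper regions have disjoint asymptotic strips. For large $t$, these components meet the line $s=t$ in intervals longer than $w$. The two sides of $U$ lie in $\Omega$, so $U\subset\Omega$ if $s_0$ is large.

Let $\Sigma_U$ be the graph over $U$. Then $x$ is bounded on $\partial\Sigma_U$, but unbounded on $\Sigma_U$ by property 3. Choose $\sigma>1$ with $\sigma w<\pi$, and $R$ with $\sigma^2/R<\sigma^2-\sigma$. For $\zeta\in\mathbb R^2$ put
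$$\Psi_\zeta=\sigma|(x,z)-\zeta|+\log\cos\sigma y,\qquad d(\zeta)=\min_{\Sigma_U}\Psi_\zeta .$$

Let $\zeta$ move along a line $x=x_0$, where $x_0\in x(\Sigma_U)$ and $|x_0|$ is large. The continuous function $d$ is nonpositive somewhere on this line, and it tends to $+\infty$ as $z\to-\infty$. So $d(\zeta)=R$ for some $\zeta$.

For large $|x_0|$ the minimum point is interior. There $\nu$ is parallel to $D\Psi_\zeta$, so $|\nabla y|^2=\cos^2\sigma y$. Hence
$$\mathcal L\Psi_\zeta\le\sigma^2/R+\sigma-\sigma^2<0,$$
which is impossible at a minimum.

*Properties 4 and 2.* By property 1, either $\mathcal Y$ is unbounded above or it has a maximum. In the second case, Lemma 7 and the strong maximum principle give $y<\max\mathcal Y$ on $\Sigma$. Reflection in $y$ handles the lower end. This proves property 4. Property 2 follows from it and the description of $\Sigma$ between two levels.

*Property 5.* Recall that $\lambda$ is the supremum of
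$$F_{X_0,t_0}=(4\pi t_0)^{-1}\int_\Sigma e^{-|X-X_0|^2/4t_0}.$$
As $t\to\infty$, each sheet contributes $1+o(1)$ to $F_{X_0+te_z,\,t_0+t}$. Thus $\lambda\ge\#\mathcal Y$.

If $\mathcal Y$ is finite, then $\Sigma$ lies in a slab, so it has quadratic area growth by Lemma 1. The part outside $V_M$ is at distance at least $ct$ from $X_0+te_z$ and contributes $o(1)$. Huisken's monotonicity formula for the flow $\Sigma+te_z$ gives
$$F_{X_0,t_0}\le\lim_{t\to\infty}F_{X_0+te_z,\,t_0+t}=\#\mathcal Y .$$
Finally, if $\#\mathcal Y<3$, Chini's theorem quoted in Section 1 would make $\Sigma$ mean convex. ∎

**Proof of Theorem B.** A grim reaper or $\Delta$-wing can be a graph only in a direction parallel to its slab, so it is never entire. If $\Sigma$ is entire and not a plane, Theorem A therefore shows that $\mathcal Y$ is unbounded in both directions.

Property 5 excludes (a). Property 3 excludes (c), and together with (9) it excludes (b). Properties 1 and 3 exclude (d). Along the curve $\{x=0\}$ of a sheet, $y$ is bounded and $J\le Ce^{-ks}$. By (9), $|Du|$ grows exponentially there, which excludes (e). ∎

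## 8. Proof of Theorem C

Take $m=0$. The equation is
$$\operatorname{div}\frac{e^zDu}{\sqrt{1+|Du|^2}}=0, \tag{10}$$
and it is invariant under $u\mapsto\pm u+c$.

First suppose $\mathcal Y=\{y_j\}_{j\in\mathbb Z}$, in increasing order. Let $S_j=(y_j,y_{j+1})\times\mathbb R$ and
$$\sigma_j=\frac{\pi}{y_{j+1}-y_j}<1,\qquad\tau_j=\sqrt{1-\sigma_j^2},\qquad a_j=\frac{\sigma_j}{\tau_j}.$$
The function
$$g_j=a_jz+\frac1{\sigma_j\tau_j}\log\sin\sigma_j(y-y_j)$$
solves (10) on $S_j$. Its graph is a tilted grim reaper.

**Lemma 8.** *There are a closed neighborhood $D_j$ of $\overline{S_j}$, within distance $1$ of $S_j$, and a smooth supersolution $\beta_j$ of (10) on $D_j$, such that*
$$\beta_j>0\ \text{ on }D_j,\qquad\beta_j>g_j\ \text{ on }S_j,\qquad\beta_j>-g_{j\pm1}\ \text{ on }\partial D_j\cap S_{j\pm1}.$$
*Moreover, $\beta_j\le\max(a_{j-1},a_j,a_{j+1})|z|+C$.*

*Proof.* Drop the index $j$, center the strip at $y=0$, and put $a^*=\max(a_{j-1},a_{j+1})$. We will choose a small $\mu\in(0,\min(\sigma,\frac12))$ and then a small $\varepsilon>0$. Constants $c,C$ do not depend on $\mu$ or $\varepsilon$, while $C'$ may. Let
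$$\theta(z)=\frac1{1+e^{\mu z}},\qquad \phi(z)=az+\frac{a+a^*}{\mu}\log(1+e^{-\mu z}).$$
Then $\phi'=a-(a+a^*)\theta$, $|\theta'|\le\mu\theta$ and $|\theta''|\le\mu|\theta'|$. Also
$$0\le\phi-\max(az,-a^*z)\le C' .$$

Let $\xi(x,z)$ be the signed distance to the convex curve $x=\phi(z)$, positive where $x>\phi$. For small $\mu$ the curvature is at most $\frac12$. So $\xi$ is smooth on $\{\xi<1\}$, and $\xi_x\ge c$ there.

If $z^*$ is the height of the nearest point on the curve, then
$$\sigma+\xi_z=\frac a{\sqrt{1+a^2}}-\frac{\phi'(z^*)}{\sqrt{1+\phi'(z^*)^2}}\ge c\,\theta(z^*),\qquad|D^2\xi|\le C\mu\,\theta(z^*).$$
Put $\rho=e^{\sigma\xi}$. On $\{\xi<1\}$ we have $\theta(z^*)\ge e^{-\mu|\xi|}\theta(z)\ge c\rho\,\theta(z)$. For small $\mu$ it follows that
$$\sigma+\xi_z-|D^2\xi|\ge c\rho\theta. \tag{11}$$

Let $\Theta=\cos\sigma y$, and let $D_j$ be the component of $\{\Theta+\varepsilon\theta/2\ge0\}$ containing the strip. Define $x=\beta(y,z)$ on $D_j$ by
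$$\Phi:=\rho-\Theta-\varepsilon\theta=0 .$$

Since $\Phi_x>0$, the function $\beta$ is a supersolution if $\mathcal L\Phi>0$ on its graph. Here $\mathcal L$ means the right side of (1), with $\nu=D\Phi/|D\Phi|$.

On the graph $\rho\ge|\Theta|$, so $|D(\rho-\Theta)|\ge\sigma$. Hence $|D\Phi|\ge\sigma/2$ for small $\varepsilon$, and
$$1-\nu_y^2\le C(\rho^2+\varepsilon^2\theta'^2).$$
Using $\langle\nu,D\xi\rangle^2\le1-\nu_y^2$, the relation $\rho-\Theta=\varepsilon\theta$, and (11), we find
$$\begin{aligned}\mathcal L\Phi&\ge\sigma\rho\,(\sigma+\xi_z-|D^2\xi|)-\sigma^2\varepsilon\theta\,(1-\nu_y^2)+\tfrac\varepsilon2|\theta'|\\&\ge c\rho^2\theta+\tfrac\varepsilon2|\theta'|-C\varepsilon\theta(\rho^2+\varepsilon^2\theta'^2).\end{aligned}$$
This is positive for small $\varepsilon$.

It remains to check the inequalities. The convex region $\{x\ge\phi\}$ lies in $\{x\ge az\}$, so $\xi\le\tau x-\sigma z$. Since $\rho>\Theta$, this gives $\beta>g$.

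Next, $\varepsilon\theta/2\le\rho\le1+\varepsilon$ gives
$$\phi-C\mu z_+-C'\le\beta\le\phi+C .$$
A point of $\partial D_j$ is at distance between $\varepsilon\theta/2$ and $1$ from the strip. So at such a point
$$-g_{j\pm1}\le-a_{j\pm1}z+C\mu z_++C' .$$
For small $\mu$, it follows that $\beta$ is bounded below on $D_j$ and that $\beta+g_{j\pm1}$ is bounded below on $\partial D_j\cap S_{j\pm1}$. Adding a large constant to $\beta$ finishes the proof. ∎

**Entire solutions.** Given constants $c_j\ge0$, define
$$\begin{aligned}\overline u&=\min\{\beta_j+c_j\ (j\text{ even}),\ \ -g_j-c_j\ (j\text{ odd})\},\\ \underline u&=\max\{g_j+c_j\ (j\text{ even}),\ \ -\beta_j-c_j\ (j\text{ odd})\},\end{aligned}$$
using at each point the functions defined there.

By Lemma 8, no function is active near the boundary of its domain. So $\overline u$ is a finite continuous supersolution on $\mathbb R^2$, and $\underline u$ is a finite continuous subsolution. The inequalities $\beta_j>0$ and $\beta_j>g_j$ give $\underline u\le\overline u$.

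Equation (10) has the comparison principle and interior gradient estimates, and its Dirichlet problem is solvable on small discs [GT, Chapters 14–16]. Perron's method therefore gives a smooth entire solution with $\underline u\le u\le\overline u$.

**General $\mathcal Y$.** Extend $\mathcal Y$ to a bi-infinite set with gaps greater than $\pi$. Take $c_j=0$ on the original gaps and $c_j=i$ on the added gaps, and call the resulting solution $u_i$.

On $S=(\inf\mathcal Y,\sup\mathcal Y)\times\mathbb R$, the barriers bound $u_i$ locally, independently of $i$. So a subsequence converges there to a solution $u$. On the added open strips, $|u_i|\to\infty$ locally uniformly.

By Lemma 1, the graphs of the $u_i$ subconverge to a properly embedded translator. Its component containing the graph of $u$ lies over $\overline S$, and hence over $S$ by the strong maximum principle. So the graph of $u$ is complete.

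In all cases $(-1)^ju\ge g_j$ on each original strip. Thus $H$ changes sign, and no sheet has its level inside a gap. By property 2 of Theorem A, the change of sign of $u$ forces a sheet at each point of $\mathcal Y$ between two gaps. By property 4, there is also a sheet at each extreme point of $\mathcal Y$. Hence $\mathcal Y(\Sigma)=\mathcal Y$.

**Sharpness.** Take $\mathcal Y=w\mathbb Z$ and $c_j=0$, with the $\beta_j$ translates of one function. Each $-g_j$ is convex in $y$, so Lemma 8 gives
$$|u|\le C_w+a|z|,\qquad a=\pi/\sqrt{w^2-\pi^2}.$$

The interior gradient estimate for graphical mean curvature flow [CM] states that $\log(1+|Du|)\le C(1+r^{-1}\sup|u|)^2$, with the supremum taken over a backward parabolic cylinder of size comparable to $r$. Apply it to $u(y,z-t)$ with $r^2=1+|z|$. This gives
$$\log(1+|Du|)\le C_w'+Ca^2|z|,$$
where $C$ is an absolute constant. Since $a\to0$ as $w\to\infty$, Theorem C follows. ∎
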